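\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\EXP}{\mathsf{EXP}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Unconditional closure under adaptive reordering]{Unconditional closure of polynomial time randomness notions under adaptive reordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether polynomial time randomness of a bit sequence survives polynomial time permutations depends on open problems in complexity theory. We determine, without any unproven hypothesis, the sequences for which it does. They are exactly the sequences whose even and odd halves are polynomial time random relative to each other. Theorem~\ref{thm:main} shows that this class is closed even under adaptive reorderings. So adaptive betting strategies detect no more non-randomness than strategies that follow a fixed order.

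Theorem~\ref{thm:coins} treats strategies that may also read exponentially distant positions, as in resource-bounded betting games. They define the same randomness notion as probabilistic polynomial time martingales. Theorem~\ref{thm:low} shows that the only oracles that are low for polynomial time randomness are the languages in $\P$.
\end{abstract}

\section{Introduction}
\noindent
A gambler who tests a bit sequence for randomness need not read it from left to right. He may follow a permutation of the positions, or he may let the bits seen so far decide where to look next. If he is computable and eventually reads every position, then neither option helps. The reason is an averaging argument of Buhrman, van Melkebeek, Regan, Sivakumar and Strauss \cite{BMRSS}: the expected future capital of the gambler, given an initial segment of the sequence, is an ordinary martingale. For partial computable strategies the situation is different. There, adaptive orders are stronger than fixed ones \cite{BHKM}, and Liu and Meng \cite{LM} have shown that they still fall short of Martin-L\"of tests.

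In polynomial time the averaging argument breaks down, because the average has exponentially many terms. Buhrman et al.\ recovered it for their betting games by assuming that strong pseudorandom generators exist. Nies and Stephan \cite{NS} proved that polynomial space randomness is closed under polynomial time reorderings that reach each position within polynomially many steps. Hence so is polynomial time randomness if $\P=\PSPACE$. They also proved that this closure fails, already for a permutation, if $\BPP$ contains a superpolynomial time class. Thus one cannot expect to prove or refute closure for polynomial time randomness itself without separating complexity classes.

We therefore ask: \emph{which sequences remain polynomial time random in every feasible order?} This question has an unconditional answer. Call $Z$ \emph{bilaterally random} if its even half is polynomial time random relative to its odd half, and vice versa.

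\begin{itemize}
\item The main result, Theorem~\ref{thm:main}, shows that bilateral randomness is closed under the adaptive polynomial time reorderings of \cite{NS}. It follows that $Z$ is random in all these orders iff it is random under all the permutations among them, iff it is bilaterally random.
\item Theorem~\ref{thm:coins} concerns the more liberal model of \cite{BMRSS}, where positions are written in binary and can be exponentially far away. Again permutations are as strong as adaptive orders, and now both are exactly as strong as tossing coins.
\item Theorem~\ref{thm:low} shows that every oracle outside $\P$ changes the class of polynomial time random sequences. In particular, polynomial time randomness coincides with polynomial space randomness iff $\P=\PSPACE$.
\end{itemize}

The idea behind Theorem~\ref{thm:main} is to replace the average by an average over a sample. In order to bet on one half of $Z$, we read the sample from the other half. We cannot show that the resulting estimates are correct. However, the averaging argument only needs them to be consistent with one another. A hybrid argument between the two halves turns any inconsistency into a left-to-right prediction of one half from the other. Each sample supplies the coins that are needed to test the other one, so no outside randomness is used.

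The hybrid method is due to Yao \cite{Yao}. The use of one sample for testing another is familiar from work on hitting sets \cite{ACRT}. Allender and Strauss \cite{AS} used the bits of a resource-bounded random set as coin tosses, and this idea also underlies the counterexample in \cite{NS}. Without time bounds, Miyabe and Rute \cite{MR} characterised recursive randomness through uniform mutual randomness of the halves. Merkle et al.\ \cite{MMNRS} gave a similar characterisation of Kolmogorov--Loveland randomness, in which the strategies on the halves are themselves non-monotonic. The point of Theorem~\ref{thm:main} is that monotonic polynomial time strategies on the halves suffice.

We note the scope of the first two results. If promise-$\BPP$ can be derandomised in polynomial time, then the sampling argument of \cite{BMRSS} makes both notions coincide with polynomial time randomness. Our theorems hold whether or not this is the case, and their proofs relativise.

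\section{Preliminaries}
\noindent
Polynomials are non-constant and have coefficients in $\nat$. The bits of a string are numbered from $0$. We write $y_{<i}$, $y_{>i}$ and so on for the corresponding parts of a string $y$. For $|w|\le |y|$, the string $w*y$ is $y$ with its first $|w|$ bits replaced by $w$. The \emph{halves} of a sequence $Z$ are given by $Z_0(i)=Z(2i)$ and $Z_1(i)=Z(2i+1)$.

\begin{definition}
A \emph{martingale} is a positive function $M$ on strings such that $2M(x)=M(x0)+M(x1)$. It \emph{succeeds} on $Z$ if it is unbounded on the prefixes of $Z$. A \emph{p-martingale} is a rational-valued martingale that is computable in polynomial time. A sequence is \emph{polynomial time random}, or \emph{p-random}, if no p-martingale succeeds on it.
\end{definition}

\noindent
These notions relativise to a language as an oracle. A bit sequence used as an oracle is viewed as a language over the unary alphabet. So on input $x$, only polynomially many of its initial bits are accessible.

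A martingale is determined by its initial value and its \emph{betting fractions} $s(x)\in(-1,1)$, through
\[ M(xb)=M(x)\bigl(1+(-1)^b s(x)\bigr). \]
If the initial value is rational, then $M$ is a p-martingale iff $s$ is polynomial time computable. We clock the machines for $s$ and replace inadmissible outputs by $0$. In this way we obtain an effective list of the p-martingales with initial value $1$, and an oracle machine defines a martingale for every oracle. We need the Savings Lemma in the following form.

\begin{lemma}\label{lem:save}
For each p-martingale $M$ there is a p-martingale $K$ such that
\begin{enumerate}
\item[(i)] $1\le K(x)\le |x|+2$ and $|K(xb)-K(x)|\le 1$;
\item[(ii)] $K(y)\ge K(x)-1$ whenever $y$ extends $x$;
\item[(iii)] $K(Z\uhr n)\to\infty$ whenever $M$ succeeds on $Z$.
\end{enumerate}
The construction is uniform in an oracle.
\end{lemma}

\begin{proof}
Start with $3/2$ in the bank and active capital $1/2$. Bet the active capital using the fractions of $M$. Whenever it reaches at least $1$, move half of it to the bank. Let $K$ be the sum of the two accounts. The active capital stays in $(0,1)$ and the bank never decreases, which gives (i) and (ii). After $j$ deposits the active capital is $2^{-j-1}M(x)/M(\emptyset)$. So if $M$ succeeds there are infinitely many deposits, each of at least $1/2$.
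\end{proof}

The following terminology is that of \cite{NS}, extended to binary outputs.

\begin{definition}
A \emph{scanning function} is a map $V\colon\{0,1\}^*\to\nat$ with $V(\alpha)\ne V(\alpha\uhr i)$ for $i<|\alpha|$. We call $\alpha$ a \emph{run} and $V(\alpha\uhr i)$ its $i$-th \emph{query}. The sequence $Y=Z\circ V$ is defined by $Y(i)=Z(V(Y\uhr i))$. We say that $V$ is \emph{$g$-filling} if the queries of each run of length $g(n)$ include all the numbers below $n$.

We call $V$ \emph{feasible} if it is $g$-filling for some polynomial $g$ and $V(\alpha)$ can be computed, in binary, in time polynomial in $|\alpha|$. A feasible $V$ is \emph{bounded} if $V(\alpha)$ is at most a polynomial in $|\alpha|$.
\end{definition}

\noindent
A permutation $S$ of $\nat$ is identified with the scanning function $\alpha\mapsto S(|\alpha|)$. It is feasible and bounded iff it is \emph{fully polynomial time computable} in the sense of \cite{NS}, that is, $S$ and $S^{-1}$ are polynomial time computable in unary.

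Identify languages with sequences via the length-lexicographic order. Then a feasible scanning function together with a p-martingale amounts to an $\mathsf E$-betting game of \cite{BMRSS}. Those games may skip positions, but they can be made to read such positions without betting.

\section{If the Halves Are Mutually Random Then Closure Holds}

\begin{definition}
A sequence $Z$ is \emph{bilaterally random} if $Z_0$ is p-random relative to $Z_1$ and $Z_1$ is p-random relative to $Z_0$.
\end{definition}

\noindent
Such a sequence is p-random. For, up to a constant factor, a p-martingale is the product of the martingale making its bets at even positions and the martingale making its bets at odd positions. If the product is unbounded, then so is one of the factors.

\begin{theorem}\label{thm:main}
Let $V$ be a bounded feasible scanning function. If $Z$ is bilaterally random, then so is $Z\circ V$.
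\end{theorem}

\noindent
We prepare the proof by three lemmas. The first is a law of large numbers.

\begin{lemma}\label{lem:lln}
Let $X$ be p-random relative to $Y$, and let $a,p$ be polynomials. For $n\ge1$ and $\tau<p(n)$, let $I_{n,\tau}\subseteq[n,\infty)$ be a finite set with at least $n\,a(n)^2$ elements, and let $c_{n,\tau}$ map strings to rationals in $[-1,1]$. Suppose that, with oracle $Y$, one can list $I_{n,\tau}$ and compute $c_{n,\tau}(x)$ in time polynomial in $n+|x|$. Then for almost all $n$ and all $\tau<p(n)$,
\[ \Bigl|\avg_{k\in I_{n,\tau}}(-1)^{X(k)}c_{n,\tau}(X\uhr k)\Bigr|\le \frac1{a(n)}. \]
\end{lemma}

\begin{proof}
Let $M^{\pm}_{n,\tau}$ start with capital $1$ and bet only at the positions in $I_{n,\tau}$, with fractions $\pm c_{n,\tau}(x)/(2a(n))$. Put
\[ M=\sum_{n\ge1}\frac{1}{2n(n+1)p(n)}\sum_{\tau<p(n)}\bigl(M^+_{n,\tau}+M^-_{n,\tau}\bigr). \]
On input $x$, the terms with $n>|x|$ have not bet yet and add up to $1/(|x|+1)$. So $M$ is a p-martingale relative to $Y$.

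Suppose the inequality fails for $n,\tau$, and let $J=|I_{n,\tau}|$. Since $\ln(1+\xi)\ge \xi-\xi^2$ for $|\xi|\le1/2$, one of $M^\pm_{n,\tau}$ reaches a capital of at least
\[ \exp\Bigl(\frac{J}{2a(n)^2}-\frac{J}{4a(n)^2}\Bigr)\ge e^{n/4} \]
along $X$. If this happened for infinitely many $n$, then $M$ would succeed on $X$.
\end{proof}

Next we define the samples. Fix a sequence $Z$ and a polynomial $m$ with $m(n)>n$. Let
\[ a(n)=2m(n)^6,\qquad J(n)=n\,a(n)^2. \]
For $n\ge1$, take the half of $Z$ that does \emph{not} contain the position $n$. This is $Z_1$ for even $n$ and $Z_0$ for odd $n$. Starting at index $n$ of that half, cut out $J(n)$ consecutive blocks of length $m(n)$. Blocks of $Z_0$ are kept as they are, while blocks of $Z_1$ are \emph{reversed}. Let $R_n$ be the resulting list of strings.

We write $E_n\varphi$ for the average of a function $\varphi$ over $R_n$. If $\varphi$ takes shorter arguments, then the members of $R_n$ are truncated to their initial bits.

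A \emph{family of tests} consists of functions
\[ \varphi_{n,\tau}\colon\{0,1\}^{m(n)}\to\mathbb Q\cap[-1,1]\qquad(n\ge1,\ \tau<p(n)), \]
for some polynomial $p$, such that $\varphi_{n,\tau}(y)$ can be computed from $n,\tau,y$ and $Z\uhr(n+1)$ in time polynomial in $n$. A function on strings is \emph{odd in coordinate $q$} if flipping the $q$-th bit of the argument always multiplies the value by $-1$.

\begin{lemma}\label{lem:samples}
Let $Z$ be bilaterally random and let $(\varphi_{n,\tau})$ be a family of tests. For almost all $n$, each $\varphi=\varphi_{n,\tau}$ satisfies the following.
\begin{enumerate}
\item[(i)] $|E_n\varphi-E_{n+1}\varphi|\le m(n)^{-5}$.
\item[(ii)] If $\varphi$ is odd in some coordinate, then $|E_n\varphi|\le m(n)^{-5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=m(n)$. Of the two lists $R_n$ and $R_{n+1}$, with their members truncated to length $m$, let $P$ be the one read from $Z_0$ and $Q$ the one read from $Z_1$. For $i<m$ let
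\begin{align*}
\mu_i(y,z)&=\tfrac12\bigl(\varphi(y_{<i}\,0\,z_{>i})+\varphi(y_{<i}\,1\,z_{>i})\bigr),\\
\delta_i(y,z)&=\tfrac12\bigl(\varphi(y_{<i}\,0\,z_{>i})-\varphi(y_{<i}\,1\,z_{>i})\bigr).
\end{align*}
Then $\varphi(y_{<i}\,b\,z_{>i})=\mu_i(y,z)+(-1)^b\delta_i(y,z)$. Define
\[ F_i=\avg_{y\in P,\,z\in Q}\varphi(y_{<i}\,z_{\ge i})\quad(i\le m),\qquad
H_i=\avg_{y\in P,\,z\in Q}\mu_i(y,z)\quad(i<m). \]
We have
\begin{align}
F_{i+1}-H_i&=\avg_{y\in P}\Bigl[(-1)^{y(i)}\avg_{z\in Q}\delta_i(y,z)\Bigr],\label{eq:left}\\
F_{i}-H_i&=\avg_{z\in Q}\Bigl[(-1)^{z(i)}\avg_{y\in P}\delta_i(y,z)\Bigr].\label{eq:right}
\end{align}

The inner average in \eqref{eq:left} can be computed in polynomial time from $Q$, $y_{<i}$ and $Z\uhr(n+1)$. Each of these bits either belongs to $Z_1$ or precedes the bit $y(i)$ in $Z_0$. As $y$ ranges over $P$, the bits $y(i)$ occupy at least $n\,a(n)^2$ positions of $Z_0$, all of them at least $n$. So we can apply Lemma~\ref{lem:lln} to $Z_0$ relative to $Z_1$, with the pairs $(\tau,i)$ as indices. For almost all $n$, it bounds the absolute value of \eqref{eq:left} by $1/a(n)$, for all $\tau$ and $i$.

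The inner average in \eqref{eq:right} can be computed from $P$, $z_{>i}$ and $Z\uhr(n+1)$. Since the blocks of $Z_1$ were reversed, the bits of $z_{>i}$ precede the bit $z(i)$ in $Z_1$. So Lemma~\ref{lem:lln}, applied to $Z_1$ relative to $Z_0$, gives the same bound for \eqref{eq:right}.

It follows that any two numbers in the list
\[ F_0,\ H_0,\ F_1,\ \dots,\ H_{m-1},\ F_m \]
differ by at most $2m/a(n)=m^{-5}$. The two ends of the list are $E_n\varphi$ and $E_{n+1}\varphi$, in some order. This proves (i). If $\varphi$ is odd in coordinate $q$, then $H_q=0$, which proves (ii).
\end{proof}

A fair bet on one bit of a sequence is an odd function. The third lemma shows that a fair bet on one bit of a \emph{run} is a sum of odd functions of the underlying sequence and some auxiliary bits. This is so even when the bet depends on later bits of the run.

\begin{lemma}\label{lem:pull}
Let $V$ be $g$-filling, let $w$ be a string, and let $g(|w|)\le q<\ell$. Let $u\ge|w|$ exceed all the queries of runs of length $\ell$. For $z\in\{0,1\}^u$, let $\alpha_z$ be the run of length $\ell$ on $w*z$. Suppose that $\psi\colon\{0,1\}^\ell\to[-1,1]$ is odd in coordinate $q$. Then the function
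\[ (z,v)\mapsto\psi(\alpha_z)\qquad\text{on }\{0,1\}^u\times\{0,1\}^\ell \]
is a sum of at most $\ell(u+1)$ functions with values in $[-1,1]$, each of which is odd in some coordinate. They can be evaluated uniformly, in time polynomial in $u+\ell$, given $w$, $q$ and access to $V$ and $\psi$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_z$. For $q\le i<\ell$ let
\[ \delta_i=\tfrac12\bigl(\psi(\alpha_{<i}\,0\,v_{>i})-\psi(\alpha_{<i}\,1\,v_{>i})\bigr). \]
As $\psi$ is odd in coordinate $q$, we have $\psi(\alpha_{\le q}\,v_{>q})=(-1)^{\alpha(q)}\delta_q$. For $i>q$,
\[ \psi(\alpha_{\le i}\,v_{>i})-\psi(\alpha_{<i}\,v_{\ge i})=\bigl((-1)^{\alpha(i)}-(-1)^{v(i)}\bigr)\delta_i. \]
Adding these equations gives
\[ \psi(\alpha)=\sum_{q\le i<\ell}(-1)^{\alpha(i)}\delta_i-\sum_{q<i<\ell}(-1)^{v(i)}\delta_i. \]
The $i$-th term of the second sum is odd in the coordinate $v(i)$.

For the first sum, note that $i\ge g(|w|)$. So all the positions below $|w|$ have been queried before step $i$, and
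\[ (-1)^{\alpha(i)}\delta_i=\sum_{|w|\le r<u}[V(\alpha\uhr i)=r]\,(-1)^{z(r)}\delta_i, \]
where the bracket is $1$ if the condition holds and $0$ otherwise. Flipping $z(r)$ does not affect the run before $r$ is queried. Hence it does not change whether $r$ is the $i$-th query. If $r$ is the $i$-th query, it does not change $\alpha_{<i}$ or $\delta_i$ either. So the $r$-th summand is odd in the coordinate $z(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ be $g$-filling for a polynomial $g$, and let $Y=Z\circ V$. Assume for a contradiction that $Y_\varepsilon$ is not p-random relative to $Y_{1-\varepsilon}$, where $\varepsilon\in\{0,1\}$. Apply Lemma~\ref{lem:save} to an oracle martingale witnessing this. For any sequence $X$, let $K_t(X)$ be the capital of the resulting martingale on $X_\varepsilon\uhr t$ with oracle $X_{1-\varepsilon}$. Then
\begin{equation}\label{eq:K}
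1\le K_t\le t+2,\qquad K_{t'}\ge K_t-1\ \text{ for }t'\ge t,\qquad K_t(Y)\to\infty.
\end{equation}
Moreover, $K_{t+1}-K_t$ has values in $[-1,1]$ and is odd in coordinate $2t+\varepsilon$.

Choose a polynomial $\ell(t)\ge2t+2$ such that $K_0,\dots,K_t$ depend only on the first $\ell(t)$ bits. Choose a polynomial $u(t)\ge\ell(t)$ that exceeds all the queries of runs of length $\ell(t)$. Then
\[ L_t(X)=K_t(X\circ V) \]
depends only on $X\uhr u(t)$, and is computable from it in time polynomial in $t$. Let
\[ h(n)=g(n+1),\qquad m(n)=2u(h(n)), \]
and form the samples $R_n$ from $Z$ with this polynomial $m$. For $n\ge1$ and a string $x$ of length $n$ or $n+1$, put
\[ D_n(x)=\avg_{y\in R_n}L_{h(n)}(x*y). \]
Write $w_n=Z\uhr n$ and $C_n=\frac12\bigl(D_n(w_n0)+D_n(w_n1)\bigr)$. All these numbers are at least $1$.

\medskip\noindent
\emph{Claim. For almost all $n$ we have $|D_{n-1}(w_n)-C_n|\le3/n^2$.}
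\medskip

We pass from $D_{n-1}(w_n)$ to $C_n$ in three steps. Each step uses Lemma~\ref{lem:samples} for one family of tests, and so is valid for almost all $n$.

First we change the sample. The function $y\mapsto L_{h(n-1)}(w_n*y)/m(n-1)$ is a test with index $n-1$. By part (i) of the lemma,
\[ \Bigl|D_{n-1}(w_n)-\avg_{y\in R_n}L_{h(n-1)}(w_n*y)\Bigr|\le m(n-1)^{-4}. \]

Secondly we move from $L_{h(n-1)}$ to $L_{h(n)}$. Let $h(n-1)\le t<h(n)$. The function $\psi=K_{t+1}-K_t$ is odd in coordinate $2t+\varepsilon\ge h(n-1)=g(|w_n|)$. Apply Lemma~\ref{lem:pull} with $w=w_n$, $\ell=\ell(h(n))$ and $u=u(h(n))$. For $y\in\{0,1\}^{m(n)}$, take $z$ to be the first $u$ bits of $y$ and $v$ the next $\ell$ bits. The lemma expresses
\[ y\mapsto L_{t+1}(w_n*y)-L_t(w_n*y) \]
as a sum of at most $m(n)^2$ tests with index $n$, each odd in some coordinate. There are at most $m(n)$ values of $t$. By part (ii),
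\[ \Bigl|\avg_{y\in R_n}L_{h(n-1)}(w_n*y)-D_n(w_n)\Bigr|\le m(n)^{-2}. \]

Thirdly we split according to the next bit. The difference $D_n(w_n)-C_n$ is the average over $R_n$ of
\[ y\mapsto\tfrac12(-1)^{y(n)}\bigl(L_{h(n)}((w_n0)*y)-L_{h(n)}((w_n1)*y)\bigr). \]
After division by $m(n)$, this is a test that is odd in coordinate $n$. So
\[ |D_n(w_n)-C_n|\le m(n)^{-4}. \]
Since $m(n)\ge m(n-1)\ge n$, the claim follows.

\medskip
Now bet on the bit $Z(n)$, for $n\ge1$, so that the capital is multiplied by $D_n(w_nb)/C_n$ if this bit is $b$. The two factors are positive and have average $1$. They are computed in polynomial time from $Z\uhr n$ and $R_n$, and $R_n$ is read from the half that does not contain the position $n$. Therefore the bets at even $n$ define a p-martingale on $Z_0$ relative to $Z_1$, and the bets at odd $n$ define a p-martingale on $Z_1$ relative to $Z_0$.

After position $N$, the product of their capitals is
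\[ \prod_{n=1}^N\frac{D_n(w_{n+1})}{C_n}=\frac{D_N(w_{N+1})}{C_1}\prod_{n=2}^N\frac{D_{n-1}(w_n)}{C_n}. \]
By the claim, the last product is bounded below by a positive constant.

Fix $t$. If $N\ge u(t)$ and $h(N)\ge t$, then \eqref{eq:K} gives
\[ L_{h(N)}(w_{N+1}*y)\ge L_t(w_{N+1}*y)-1=K_t(Y)-1 \]
for \emph{every} $y$. Hence $D_N(w_{N+1})\to\infty$. So one of the two martingales succeeds, contrary to the bilateral randomness of $Z$.
\end{proof}

\begin{corollary}\label{cor:main}
The following are equivalent for a sequence $Z$.
\begin{enumerate}
\item[(a)] $Z$ is bilaterally random.
\item[(b)] $Z\circ V$ is p-random for each bounded feasible scanning function $V$.
\item[(c)] $Z\circ S$ is p-random for each fully polynomial time computable permutation $S$.
\end{enumerate}
Thus the bilaterally random sequences form the largest class of p-random sequences that is closed under these permutations.
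\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} shows that (a) implies (b), and (b) clearly implies (c).

Suppose that (a) fails, say because a p-martingale $M$ relative to $Z_1$ succeeds on $Z_0$. Let $p$ be a polynomial such that the bet of $M$ at position $n$ only uses $Z_1\uhr p(n)$. Define $S$ by listing $\nat$ in stages. Stage $n$ lists the numbers $2i+1$ with $i<p(n)$ that have not been listed yet, and then $2n$. This permutation is fully polynomial time computable. A p-martingale reading $Z\circ S$ can make the $n$-th bet of $M$ at the last step of stage $n$. So (c) fails. The other case is symmetric.
\end{proof}

\begin{remark}
The choice of the even and odd positions is immaterial. Let $C\subseteq\nat$ be polynomial time decidable in unary, and suppose that the $n$-th elements of $C$ and of its complement are polynomially bounded in $n$. Interleaving the two sets is a fully polynomial time computable permutation. By Theorem~\ref{thm:main}, $Z$ is bilaterally random iff its restrictions to $C$ and to the complement of $C$ are p-random relative to each other.

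Nies and Stephan \cite{NS} observed that their counterexample to closure also violates one direction of van Lambalgen's theorem. Corollary~\ref{cor:main} shows that every counterexample does.
\end{remark}

\section{If Distant Positions Can Be Read Then Scanning Amounts to Tossing Coins}
\noindent
We now drop the requirement that the scanning function be bounded. Probabilistic martingales were introduced by Regan and Sivakumar \cite{RS}.

\begin{definition}
A real-valued martingale $M$ is a \emph{probabilistic p-martingale} if some randomised algorithm, given $x$ and $k\ge1$, runs in time polynomial in $|x|+k$ and outputs a positive rational that is within a factor $1+1/k$ of $M(x)$ with probability at least $3/4$. A sequence is \emph{probabilistically p-random} if no such martingale succeeds on it.
\end{definition}

\begin{theorem}\label{thm:coins}
The following are equivalent for a sequence $Z$.
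\begin{enumerate}
\item[(a)] $Z$ is probabilistically p-random.
\item[(b)] $Z\circ V$ is p-random for each feasible scanning function $V$.
\item[(c)] $Z\circ S$ is p-random for each feasible permutation $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (a) implies (b) is essentially the sampling argument of \cite{BMRSS}. Let $V$ be $g$-filling for a polynomial $g$, and suppose that a p-martingale succeeds on $Z\circ V$. Let $K$ be obtained from it by Lemma~\ref{lem:save}. Let $D(w)$ be the expected value of $K((X\circ V)\uhr t)$ for a uniformly random sequence $X$ extending $w$, where $t\ge g(|w|)$. After step $g(|w|)$, each query reveals a fresh unbiased bit. So $D(w)$ does not depend on $t$, and $D$ is a martingale.

For $t=g(|w|)$ the values being averaged lie in $[1,g(|w|)+2]$. One can sample them in polynomial time, by answering the queries outside $w$ with coin tosses. By Chebyshev's inequality, $D$ is a probabilistic p-martingale. Finally, if $w$ is a prefix of $Z$ containing all the positions of the first $t$ queries on $Z$, then $D(w)\ge K((Z\circ V)\uhr t)-1$. So $D$ succeeds on $Z$.

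Clearly (b) implies (c). For the remaining implication, let $M$ be a probabilistic p-martingale. We define two feasible permutations $S_0,S_1$ and a p-martingale for each, such that one of the two wins on any $Z$ on which $M$ succeeds.

Let $\lambda_n=1+(n+1)^{-2}$. By taking the median of repeated trials, we obtain a polynomial $p(n)>n$ and a polynomial time computable function $\widetilde M(x,\rho)>0$, for $|x|=n+1$ and $|\rho|=p(n)$, with the following property. For each $x$, the value $\widetilde M(x,\rho)$ is within a factor $\lambda_n$ of $M(x)$ for all but a fraction $2^{-2n-2}$ of the strings $\rho$. In particular, the median of $\widetilde M(x,\cdot)$ is within this factor of $M(x)$.

Call $\rho$ \emph{bad} if, for some $x$ of length $n+1$, the value $\widetilde M(x,\rho)$ is not within a factor $\lambda_n^2$ of that median. The fraction $\beta_n$ of bad strings is at most $2^{-n-1}$, and they can be listed in time $2^{O(p(n))}$. If $\rho$ is not bad, then $\widetilde M(x,\rho)$ is within a factor $\lambda_n^3$ of $M(x)$ for all these $x$.

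For $\varepsilon\in\{0,1\}$, let $Q_{\varepsilon,n}$ be the interval of $p(n)$ positions starting at $2^{2p(n)+\varepsilon}$. These intervals are pairwise disjoint. Let $Q_\varepsilon=\bigcup_nQ_{\varepsilon,n}$, and let $\rho_{\varepsilon,n}$ be the block of $Z$ on $Q_{\varepsilon,n}$.

The permutation $S_\varepsilon$ lists, at stage $n$, the interval $Q_{\varepsilon,n}$, followed by $n$ if $n\notin Q_\varepsilon$. If $n\in Q_\varepsilon$, then $n$ has been listed at an earlier stage. So $S_\varepsilon$ is feasible. A p-martingale reading $Z\circ S_\varepsilon$ can bet on each position $n\notin Q_\varepsilon$ knowing both $Z\uhr n$ and $\rho_{\varepsilon,n}$.

We first deal with bad blocks. Let $\beta_{\varepsilon,n}(x)$ be the probability that the block on $Q_{\varepsilon,n}$ of a uniformly random extension of $x$ is bad. Put
\[ T_\varepsilon(x)=1+\sum_n\bigl(2^{-n-1}+\beta_{\varepsilon,n}(x)-\beta_n\bigr). \]
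Each summand is non-negative. It equals $2^{-n-1}$ unless $|x|>2^{2p(n)}$, in which case it can be computed in time polynomial in $|x|$. So $T_\varepsilon$ is a p-martingale. It only bets on $Q_\varepsilon$, and hence can be played along $S_{1-\varepsilon}$. It succeeds if infinitely many $\rho_{\varepsilon,n}$ are bad.

Next we imitate $M$. Along $S_0$ bet on the positions $n\notin Q_0$, and along $S_1$ bet on the positions $n\in Q_0$. In either case, with $w=Z\uhr n$ and $\rho=\rho_{\varepsilon,n}$, let the capital be multiplied by
\[ \frac{2\widetilde M(wb,\rho)}{\widetilde M(w0,\rho)+\widetilde M(w1,\rho)} \]
if $Z(n)=b$. When $\rho$ is not bad, this is at least $\lambda_n^{-6}M(wb)/M(w)$. Suppose that only finitely many blocks are bad. Since $\prod_n\lambda_n<\infty$, the product of the two capitals after stage $n$ is at least a positive constant times $M(Z\uhr(n+1))$. So one of them is unbounded if $M$ succeeds on $Z$.

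The required p-martingale for $S_\varepsilon$ is the sum of this imitation and $T_{1-\varepsilon}$.
\end{proof}

\noindent
Buhrman et al.\ \cite{BMRSS} showed that if the classes covered by a single betting game are closed under finite unions, then $\BPP\ne\EXP$. We can say exactly what the finite unions are.

\begin{corollary}
A class of sequences is covered by finitely many $\mathsf E$-betting games iff it is covered by two non-adaptive ones, iff a single probabilistic p-martingale succeeds on all its members.
\end{corollary}

\begin{proof}
The constructions in the proof of Theorem~\ref{thm:coins} do not depend on $Z$, and a finite sum of probabilistic p-martingales is again one.
\end{proof}

\section{If an Oracle Is Not in $\P$ Then It Is Not Low}
\noindent
Bilateral randomness is defined by giving the gambler an oracle. We now show that every oracle that is not polynomial time computable is of use to him. A language $A$ is \emph{low for polynomial time randomness} if each p-random sequence is p-random relative to $A$.

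Nies \cite{Nies} proved that only the computable sets are low for recursive randomness. As in his proof, we keep a growing finite sum of martingales bounded while an oracle martingale gains. We also use Ku\v cera--G\'acs coding, in the martingale form of Merkle and Mihailovi\'c \cite{MM}; see \cite{NAT} for a time-bounded version.

\begin{theorem}\label{thm:low}
A language $A$ is low for polynomial time randomness iff $A\in\P$.
\end{theorem}

\begin{proof}
Suppose that $A\notin\P$; the other direction is trivial. Let $M_0,M_1,\dots$ be an effective list of the p-martingales with initial value $1$.

We first describe the coding. Let $D$ be a p-martingale. A string is extended \emph{greedily} by repeatedly appending $0$ if this does not increase $D$, and $1$ otherwise. To code a bit after a string $v$, append a block of length $k=\lceil2\log_2(|v|+2)\rceil$. The block for $0$ is the greedy one. The block for $1$ is the first one that minimises $D$ among the $2^k-1$ others. Both can be found in time polynomial in $|v|$, and a block can be decoded by comparing it with the greedy one.

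The values of $D$ on all $2^k$ extensions add up to $2^kD(v)$. So a coding block multiplies $D$ by at most
\[ \frac{2^k}{2^k-1}\le\frac{(|v|+2)^2}{(|v|+2)^2-1}. \]
The product of these bounds over all possible lengths $|v|$ is $2$.

Next we define the oracle martingale. For $i=\langle e,N\rangle$, the \emph{$i$-th decoder} is a machine that reads a sequence from left to right, at most one bit per step. It idles for $i$ steps and then works in rounds, the first of which starts at position $N$. In a round it decodes consecutive blocks with respect to $M_e$, until the decoded bits form a string $1^{|q|}0q$. If this happens at step $T$ of its whole computation, it \emph{announces} $(T,q)$ and starts the next round at position $T+1$. This announcement depends only on the bits below $T$.

The martingale $L_i$ starts with capital $1$. For each announcement $(T,q)$, it bets half of its capital that the bit at position $T$ is $A(q)$. It makes no other bets. To compute $L_i(x)$ it suffices to run the decoder for $|x|$ steps, and $L_i(x)=1$ for $i\ge|x|$. Hence
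\[ L=\sum_i2^{-i-1}L_i \]
is a p-martingale relative to $A$.

We build a sequence $Z$ with prefixes $w_0,w_1,\dots$, where $w_0$ is empty. At stage $s$, given $w_s$, let
\[ D_s=\sum_{e\le s}2^{-e}M_e/M_e(w_e). \]
Choose $e$ such that $M_e$ is proportional to $D_s$, and let $i=\langle e,|w_s|\rangle$. Starting from $v=w_s$, we lead the $i$-th decoder through several rounds.

In a round, for each string $q$ let $v_q$ be obtained from $v$ as follows. Append the blocks that code $1^{|q|}0q$ with respect to $D_s$. Then continue greedily until the length is the number $T$ announced by the decoder. Since $v$ and $e$ are fixed, $T$ is polynomially bounded in $|q|$, and $q\mapsto v_q$ is computable in polynomial time.

If $D_s(v_q\,A(q))>D_s(v_q)$ for all $q$, then $A(q)$ is the bit on which $D_s$ increases after $v_q$, so $A\in\P$. Hence there is a string $q$ with
\[ D_s(v_q\,A(q))\le D_s(v_q). \]
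Replace $v$ by $v_q\,A(q)$. This ends the round and multiplies $L_i$ by $3/2$. After a finite, positive number of rounds we have $L(v)\ge s$, and we let $w_{s+1}=v$.

Clearly $L$ succeeds on $Z$. The value of the current sum $D_s$ grows only in two ways: at coding blocks, by a factor of at most $2$ over the whole construction, and when new summands are added, by a total of $\sum_e2^{-e}=2$. So $D_s(w_{s+1})\le4$ for all $s$. Hence no $M_e$ tends to infinity along $Z$. By Lemma~\ref{lem:save}, $Z$ is p-random.
\end{proof}

\begin{corollary}
Polynomial time randomness coincides with polynomial space randomness iff $\P=\PSPACE$.
\end{corollary}

\begin{proof}
As in \cite{NS}, the space bound includes the output. So if $\P=\PSPACE$, the two classes of martingales are the same. Otherwise take $A\in\PSPACE\setminus\P$. The martingale $L$ above is computable in polynomial space and succeeds on a p-random sequence.
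\end{proof}

By Corollary~\ref{cor:main} and Theorem~\ref{thm:coins}, probabilistic p-randomness implies bilateral randomness. We leave the converse open. The samples in Lemma~\ref{lem:samples} are consistent, but we do not know that they give correct estimates. Is every bilaterally random sequence probabilistically p-random?

\begin{thebibliography}{99}

\bibitem{AS} E.~Allender and M.~Strauss. Measure on small complexity classes, with applications for BPP. In \emph{Proc.\ 35th FOCS}, 807--818, 1994.

\bibitem{ACRT} A.~Andreev, A.~Clementi, J.~Rolim and L.~Trevisan. Weak random sources, hitting sets, and BPP simulations. \emph{SIAM J. Comput.} 28:2103--2116, 1999.

\bibitem{BHKM} L.~Bienvenu, R.~H\"olzl, T.~Kr\"aling and W.~Merkle. Separations of non-monotonic randomness notions. arXiv:0907.2324, 2009.

\bibitem{BMRSS} H.~Buhrman, D.~van Melkebeek, K.~Regan, D.~Sivakumar and M.~Strauss. A generalization of resource-bounded measure, with application to the BPP vs.\ EXP problem. \emph{SIAM J. Comput.} 30:576--601, 2000.

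\bibitem{LM} C.~Liu and B.~Meng. Separating Kolmogorov--Loveland randomness from Martin-L\"of randomness. arXiv:2611.31004, 2026.

\bibitem{MM} W.~Merkle and N.~Mihailovi\'c. On the construction of effectively random sets. \emph{J. Symbolic Logic} 69:862--878, 2004.

\bibitem{MMNRS} W.~Merkle, J.~Miller, A.~Nies, J.~Reimann and F.~Stephan. Kolmogorov--Loveland randomness and stochasticity. \emph{Ann. Pure Appl. Logic} 138:183--210, 2006.

\bibitem{MR} K.~Miyabe and J.~Rute. Van Lambalgen's theorem for uniformly relative Schnorr and computable randomness. In \emph{Proc.\ 12th Asian Logic Conference}, 251--270, 2013.

\bibitem{NAT} S.~Nandakumar, Akhil S and C.~S.~Tiwari. Resource bounded Ku\v cera--G\'acs theorems. arXiv:2605.21546, 2026.

\bibitem{Nies} A.~Nies. Lowness properties and randomness. \emph{Adv. Math.} 197:274--305, 2005.

\bibitem{NS} A.~Nies and F.~Stephan. Closure of resource-bounded randomness notions under polynomial time permutations. arXiv:1709.08792, 2017.

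\bibitem{RS} K.~Regan and D.~Sivakumar. Probabilistic martingales and BPTIME classes. In \emph{Proc.\ 13th IEEE Conference on Computational Complexity}, 186--200, 1998.

\bibitem{Yao} A.~Yao. Theory and applications of trapdoor functions. In \emph{Proc.\ 23rd FOCS}, 80--91, 1982.

\end{thebibliography}

\end{document}
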